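\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\HYP}{\textup{\textsf{HYP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrel{\Downarrow}}

\begin{document}

\title[The weakness of compactness up to measure]{The weakness of compactness up to measure in Computability Theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an uncountable cover of Cantor space, a \emph{weak fan functional} selects finitely many neighbourhoods that cover all but a set of prescribed small measure. Normann and Sanders constructed such a functional which, combined with Feferman's $\mu^{2}$, computes only hyperarithmetical functions. Their construction is an intricate transfinite recursion. We show that no such recursion is needed: it is enough to return \emph{the first hyperarithmetical answer}, whenever there is one. The verification is a single induction on Kleene computations. It rests on a short lemma: if every $\Pi_{1}^{1}(x)$-set of positive measure has a hyperarithmetical element, then the same holds for $\Pi_{1}^{1}(x,y)$-sets, for almost all $y$.
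\end{abstract}

\maketitle

\section{Introduction}

Compactness replaces an arbitrary open cover by a finite one. In measure theory one can often make do with less, namely with finitely many sets that miss only a set of small measure. Normann and Sanders (\cite{NS1,NS2,NS3}) have studied both operations for uncountable covers of $2^{\N}$ in Kleene's higher-order computability theory. The first is performed by the \emph{special} fan functionals $\Theta$, the second by the \emph{weak} fan functionals $\Lambda$. Combined with Feferman's $\mu^{2}$, every $\Theta$ computes a non-hyperarithmetical function. This leads to the following question.
\begin{center}
\emph{Must compactness up to measure also take us beyond the hyperarithmetical?}
\end{center}
The answer is negative, by the result which Normann and Sanders call their main theorem in \cite[\S3.4]{NS2}; it is announced there as Theorem 2.15.

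\begin{thm}[Normann--Sanders]\label{main}
There is a weak fan functional $\Lambda_{1}$ such that every $f:\N\to\N$ computable in $\Lambda_{1}$ and $\mu^{2}$ is computable in $\mu^{2}$ alone, i.e.\ is hyperarithmetical.
\end{thm}

The aim of this paper is to give a short proof of Theorem \ref{main}. It has three steps.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Call a tuple of functions \emph{good} if every set of positive measure that is $\Pi_{1}^{1}$ in the tuple has a hyperarithmetical element. A good tuple stays good when we add a hyperarithmetical argument, and also when we add almost any argument (Section \ref{secgood}).
\item Let $\Lambda_{1}$ return the first correct hyperarithmetical answer, if there is one. Computations in which the search for this answer replaces $\Lambda_{1}$ form a $\Pi_{1}^{1}$-relation (Section \ref{secres}).
\item On good arguments, the search always succeeds (Section \ref{secmain}).
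\end{enumerate}
No result from \cite{NS1,NS2,NS3} is used in the proof. The classical facts we need are collected in Proposition \ref{facts}; none of them concerns higher-type computation.

\section{Previous work and background}

We work in \textsf{ZFC}, and `computable' refers to Kleene's schemes S1--S9 (\cite{Kleene,LN}), recalled in Section \ref{seckleene}. We write $C$ for $2^{\N}$ and $\HYP$ for the countable set of hyperarithmetical elements of $C$. The completed coin-toss measure on $C$, or on $C\times C$, is denoted by $\m$. Furthermore, $\overline{f}n$ is $\langle f(0),\dots,f(n-1)\rangle$, and $[\sigma]$ is the set of $f\in C$ extending the string $\sigma$. The sections of $P\subseteq C\times C$ are $P_{y}=\{z:(y,z)\in P\}$ and $P^{z}=\{y:(y,z)\in P\}$.

\subsection{Two classes of fan functionals}

A functional $F$ of type two determines the cover of $C$ by the neighbourhoods $[\overline{f}F(f)]$, for $f\in C$. The following notions are from \cite[\S2.1]{NS2}.

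\begin{defi}\label{defwff}
A finite list $\langle f_{0},\dots,f_{r-1}\rangle$ from $C$ is \emph{$k$-sufficient for $F$} if
\[\textstyle
\m\big(\bigcup_{t<r}[\overline{f_{t}}F(f_{t})]\big)\geq 1-2^{-k}.
\]
A functional $\Lambda$ is a \emph{weak fan functional} if $\Lambda(F,k)$ is a $k$-sufficient list for $F$, for all $F$ and $k$. A functional $\Theta$ is a \emph{special fan functional} if $\Theta(F)$ is always a finite list whose neighbourhoods cover all of $C$.
\end{defi}

Since $C$ is compact, $k$-sufficient lists exist for all $F$ and $k$.

\subsection{Known results in Computability Theory}\label{secknown}

Feferman's $\mu^{2}$, or just $\mu$, maps $f:\N\to\N$ to its least zero, and to $0$ if there is none. It is computationally equivalent to Kleene's $\exists^{2}$. By Kleene's theorem, the functions computable in $\mu$ and $\vec g$ are exactly the $\Delta_{1}^{1}(\vec g)$-functions.

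The only earlier proof of Theorem \ref{main} known to us is that of \cite[\S3.4]{NS2}. There, a sequence of candidate outputs and a family of sets of measure one are built by simultaneous recursion along $\omega_{1}^{\textsf{CK}}$, each candidate being chosen sufficiently random over the previous ones. An analogue of the theorem for the Suslin functional is proved in \cite[\S4]{NS3}, using the measure-theoretic uniformity developed in \cite{Normann}.

We keep three ideas from \cite{NS2}: the functional returns the first adequate member of a well-ordered stock of hyperarithmetical candidates; true computations are compared with computations that inspect $F$ only on the candidates; and this comparison is an induction in which function arguments range over sets of measure one. What we change is the stock, which now consists of \emph{all} hyperarithmetical lists, and the induction hypothesis, which is now carried by the notion of a good tuple.

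Lemma \ref{preserve}, which makes this possible, is a $\Pi_{1}^{1}$-version of a classical fact from set theory: random forcing preserves outer measure (see \cite{BJ,KS}). Related properties of Turing oracles are studied in \cite{BBNN}. We claim no originality for this phenomenon, only for its use here.

\subsection{Known results in hyperarithmetical theory}

We freely use that $\Pi_{1}^{1}$-sets are measurable, and that the class $\Pi_{1}^{1}$ is closed under $\wedge$, $\vee$, number quantifiers, universal function quantifiers, and substitution of hyperarithmetical functions. We also need the following.

\begin{proposition}\label{facts}~
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{f1} There is a $\Pi_{1}^{1}$-set $I\subseteq\N$ and an enumeration $(h_{i})_{i\in I}$ of $\HYP$ such that the relation `$i\in I\wedge h_{i}(n)=c$' is $\Pi_{1}^{1}$.
\item\label{f2} For every $\Pi_{1}^{1}$-set $J\subseteq\N$ there are a well-ordering $\preceq$ of $J$ and a $\Sigma_{1}^{1}$-relation $S$ such that $\{v\in\N:S(v,u)\}=\{v\in J:v\preceq u\}$ for all $u\in J$.
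\item\label{f3} If $P\subseteq C\times C$ is $\Pi_{1}^{1}(\vec g)$ and $r$ is rational, then $\{z:\m(P^{z})>r\}$ is $\Pi_{1}^{1}(\vec g)$.
\item\label{f4} \textup{[Sacks, Tanaka]} Every $\Pi_{1}^{1}$-subset of $C$ of positive measure meets $\HYP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item \eqref{f1} is the parametrisation theorem \cite[4D.2]{Mos}. Item \eqref{f2} is the prewellordering theorem \cite[4B.2]{Mos}, with ties broken by the usual order of $\N$. For item \eqref{f3}, see \cite[\S2.2]{Kechris}; the standard argument is recalled in Appendix \ref{app}. Item \eqref{f4} is the basis theorem of \cite{Sacks69,Tanaka}; see \cite[IV.2.2]{Sacks}.
\end{proof}

\section{Computability in $\Lambda$ and $\mu^{2}$}

\subsection{The Kleene schemes}\label{seckleene}

As in \cite[\S3.1]{NS2}, we use Kleene's schemes with $\Lambda$ appearing at its own type. A list $w=\langle f_{0},\dots,f_{r-1}\rangle$ is coded by the function $w^{\#}$ with $w^{\#}(0)=r$ and $w^{\#}(1+\langle t,n\rangle)=f_{t}(n)$ for $t<r$, all other values being $0$. Below, $\vec g$ is a tuple from $\N^{\N}$, $\vec b$ is a tuple from $\N$, and the fixed arguments $\Lambda$ and $\mu$ are suppressed.
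\begin{itemize}
\item[(S1)] $\{e\}(\vec g,c,\vec b)=c+1$.
\item[(S2)] $\{e\}(\vec g,\vec b)=q$.
\item[(S3)] $\{e\}(\vec g,c,\vec b)=c$.
\item[(S4)] $\{e\}(\vec g,\vec b)=\{d\}(\vec g,\{d'\}(\vec g,\vec b),\vec b)$.
\item[(S5)] $\{e\}(\vec g,0,\vec b)=\{d\}(\vec g,\vec b)$ and $\{e\}(\vec g,c+1,\vec b)=\{d'\}(\vec g,c,\{e\}(\vec g,c,\vec b),\vec b)$.
\item[(S6)] $\{e\}(\vec g,\vec b)=\{d\}(\pi(\vec g),\rho(\vec b))$, for permutations $\pi$ and $\rho$.
\item[(S7)] $\{e\}(g,\vec g,c,\vec b)=g(c)$.
\item[(S8$\mu$)] $\{e\}(\vec g,\vec b)=\mu(\lambda n.\{d\}(\vec g,n,\vec b))$.
\item[(S8$\Lambda$)] $\{e\}(\vec g,k,j,\vec b)=\Lambda(\lambda y.\{d\}(y,\vec g,\vec b),k)^{\#}(j)$.
\item[(S9)] $\{e\}(\vec g,\vec g\,',c,\vec b,\vec b')=\{c\}(\vec g,\vec b)$.
\end{itemize}
The index $e$ codes the scheme and its data: $q$, $d$, $d'$, $\pi$, $\rho$, and the lengths of $\vec g$ and $\vec b$ in (S9). Each equation is read as a rule whose \emph{premises} give values to the computations on the right, for all $n\in\N$ in (S8$\mu$) and for all $y\in\N^{\N}$ in (S8$\Lambda$). The relation $\{e\}(\vec g,\vec b)=a$ is the least one closed under these rules. Observe that (S8$\Lambda$) is the only rule whose premises involve a function argument not present in the conclusion.

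\subsection{Good tuples}\label{secgood}

In this section, we establish all the measure theory we need.

\begin{defi}
A tuple $\vec g$ from $\N^{\N}$ is \emph{good} if every $\Pi_{1}^{1}(\vec g)$-subset of $C$ of positive measure meets $\HYP$.
\end{defi}

Note that $\HYP$ is \emph{not} relativised to $\vec g$. The empty tuple is good by Proposition \ref{facts}.\eqref{f4}. Any tuple whose entries all occur in a good tuple is good.

\begin{lemma}\label{preserve}
If $\vec g$ is good, then $(y,\vec g)$ is good for all $y\in\HYP$ and for almost all $y\in C$.
\end{lemma}

\begin{proof}
For $y\in\HYP$, the classes $\Pi_{1}^{1}(y,\vec g)$ and $\Pi_{1}^{1}(\vec g)$ coincide.

For arbitrary $y\in C$, each $\Pi_{1}^{1}(y,\vec g)$-subset of $C$ is the section $P_{y}$ of one of the countably many $\Pi_{1}^{1}(\vec g)$-sets $P\subseteq C\times C$. Fix such a $P$ and consider the measurable set
\[\textstyle
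B=\{y:P_{y}\cap\HYP=\emptyset\}=C\setminus\bigcup_{h\in\HYP}P^{h}.
\]
We must show that $P_{y}$ is null for almost all $y\in B$. If not, Fubini's theorem yields a rational $\eps>0$ with $\m(P\cap(B\times C))>2\eps$. Choose a clopen set $U$ with $\m(U\mathbin{\triangle}B)<\eps$. Then $\m(P\cap(U\times C))>\eps$, so by Fubini's theorem again,
\[
Q=\{z:\m(P^{z}\cap U)>\eps\}
\]
has positive measure. By Proposition \ref{facts}.\eqref{f3} for $P\cap(U\times C)$, the set $Q$ is $\Pi_{1}^{1}(\vec g)$. As $\vec g$ is good, $Q$ contains some $h\in\HYP$. But $P^{h}$ is disjoint from $B$, so that $\m(P^{h}\cap U)\leq\m(U\setminus B)<\eps$, a contradiction.
\end{proof}

\subsection{The functional $\Lambda_{1}$ and restricted computations}\label{secres}

Let $I$ and $(h_{i})_{i\in I}$ be as in Proposition \ref{facts}.\eqref{f1}, and let $J$ be the $\Pi_{1}^{1}$-set of codes of finite sequences from $I$. For $u=\langle i_{0},\dots,i_{r-1}\rangle\in J$, put $w_{u}=\langle h_{i_{0}},\dots,h_{i_{r-1}}\rangle$. Thus, the $w_{u}$ are exactly the finite lists from $\HYP$. Fix $\preceq$ and $S$ for $J$ as in Proposition \ref{facts}.\eqref{f2}.

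\begin{defi}\label{deflambda}
Put $\Lambda_{1}(F,k)=w_{u}$, where $u\in J$ is $\preceq$-least such that $w_{u}$ is $k$-sufficient for $F$. If there is no such $u$, let $\Lambda_{1}(F,k)$ be any $k$-sufficient list for $F$, chosen by the Axiom of Choice.
\end{defi}

Clearly, $\Lambda_{1}$ is a weak fan functional, and from now on $\{e\}$ refers to $\Lambda=\Lambda_{1}$. To recognise the answer $w_{u}$ in the first case of the definition, we need only know $F$ on the entries of the lists $w_{v}$ with $v\preceq u$. This suggests the following notion.

\begin{defi}\label{defres}
The relation $[e](\vec g,\vec b)\conv a$ of \emph{restricted computation} is the least relation closed under the rules of Section \ref{seckleene}, with (S8$\Lambda$) replaced by the following rule for the same indices $e$ and $d$.
\begin{itemize}
\item[(S8$^{*}$)] Let $u\in J$. Suppose that for each $v\preceq u$, say with $w_{v}=\langle f_{0},\dots,f_{r-1}\rangle$, there are $n_{0},\dots,n_{r-1}$ such that $[d](f_{t},\vec g,\vec b)\conv n_{t}$ for all $t<r$, and
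\begin{equation}\label{test}\textstyle
\m\big(\bigcup_{t<r}[\overline{f_{t}}n_{t}]\big)\geq1-2^{-k}\quad\text{if and only if}\quad v=u.
\end{equation}
Then $[e](\vec g,k,j,\vec b)\conv w_{u}^{\#}(j)$.
\end{itemize}
\end{defi}

The next lemma is routine; for the second item we use Spector's argument that positive $\Pi_{1}^{1}$-inductions on $\N$ define $\Pi_{1}^{1}$-sets (\cite{Spector}).

\begin{lemma}\label{restricted}~
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{r1} For all $e,\vec g,\vec b$, there is at most one $a$ with $[e](\vec g,\vec b)\conv a$.
\item\label{r2} For each fixed length of $\vec g$, the relation $[e](\vec g,\vec b)\conv a$ is $\Pi_{1}^{1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item \eqref{r1}, we show by induction on a derivation of $[e](\vec g,\vec b)\conv a$ that any other derivation yields the same value. Both end with the scheme coded by $e$. For schemes other than (S8$^{*}$), the induction hypothesis shows that they use the same premises, and so reach the same conclusion. Suppose they end with (S8$^{*}$), with witnesses $u\neq u'$, and let $v$ be the $\preceq$-smaller of the two. By the induction hypothesis, both derivations assign the same numbers $n_{t}$ to the entries of $w_{v}$. By \eqref{test}, one and the same inequality then both holds and fails. Hence $u=u'$.

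\medskip

For item \eqref{r2}, let $\vec g=(g_{0},\dots,g_{l-1})$. Call $2t$ a \emph{name} for $g_{t}$ if $t<l$, and $2i+1$ a name for $h_{i}$ if $i\in I$. A \emph{formal statement} is a number coding some $(e,\vec\nu,\vec b,a)$, where $\vec\nu$ is a tuple of names. The rules make sense for formal statements: (S7) consults the function that is named, and (S8$^{*}$) passes on the names that $v$ supplies for the entries of $w_{v}$. No other rule introduces a function argument. Hence, by induction on derivations in each direction, a formal statement is derivable if and only if the restricted computation that it names is.

For $X\subseteq\N$, let $\Phi(p,X,\vec g)$ say that $p$ is a formal statement which follows by one rule from premises in $X$. Then $\Phi$ is $\Pi_{1}^{1}$. Indeed, it is built by $\wedge$, $\vee$, and number quantifiers from arithmetical conditions on $X$ and $\vec g$, and from the $\Pi_{1}^{1}$-conditions
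\[
i\in I,\qquad u\in J,\qquad i\in I\wedge h_{i}(n)=c,\qquad \neg S(v,u).
\]
Here, (S8$\mu$) only asks that each $n$ has a value in $X$, zero or non-zero as required by the output. In (S8$^{*}$), the quantifier over $v\preceq u$ is written $(\forall v)(\neg S(v,u)\vee\dots)$, and \eqref{test} is a recursive condition on $k,u,v$ and the strings $\overline{f_{t}}n_{t}$. Now $p$ is derivable if and only if
\[
(\forall X\subseteq\N)\big[(\forall p')\big(\Phi(p',X,\vec g)\to p'\in X\big)\to p\in X\big].
\]
The antecedent is $\Sigma_{1}^{1}$, so this formula is $\Pi_{1}^{1}$ in $p$ and $\vec g$.
\end{proof}

\subsection{Staying hyperarithmetical with $\Lambda_{1}$ and $\mu^{2}$}\label{secmain}

We now show that on good arguments, every true computation is matched by a restricted one.

\begin{lemma}\label{simulate}
If $\vec g$ is good and $\{e\}(\vec g,\vec b)=a$, then $[e](\vec g,\vec b)\conv a$.
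\end{lemma}

\begin{proof}
We use induction on the computation, for all good tuples at once. For a scheme other than (S8$\Lambda$), the function arguments of the premises occur in $\vec g$ and so form good tuples. We apply the induction hypothesis and then the same rule.

It remains to treat $\{e\}(\vec g,k,j,\vec b)=\Lambda_{1}(F,k)^{\#}(j)$, where $F=\lambda y.\{d\}(y,\vec g,\vec b)$ is total. By Lemma \ref{preserve}, the set $Y=\{y\in C:(y,\vec g)\text{ is good}\}$ has measure one and includes $\HYP$. By the induction hypothesis and Lemma \ref{restricted}.\eqref{r1},
\begin{equation}\label{agree}
[d](y,\vec g,\vec b)\conv n\quad\text{if and only if}\quad F(y)=n,\qquad\text{for all }y\in Y\text{ and }n\in\N.
\end{equation}
For each binary string $\sigma$, put
\[
A_{\sigma}=\{y\in[\sigma]:[d](y,\vec g,\vec b)\conv|\sigma|\}.
\]
These sets are $\Pi_{1}^{1}(\vec g)$ by Lemma \ref{restricted}.\eqref{r2}, and they cover $Y$ by \eqref{agree}. There are only countably many, so those of positive measure cover almost all of $C$. If $A_{\sigma}$ has positive measure, it contains some $h\in\HYP$, because $\vec g$ is good. Then $F(h)=|\sigma|$ by \eqref{agree}, whence $A_{\sigma}\subseteq[\sigma]=[\overline{h}F(h)]$. We conclude that
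\[\textstyle
\m\big(\bigcup_{h\in\HYP}[\overline{h}F(h)]\big)=1.
\]
Thus some finite list from $\HYP$ is $k$-sufficient for $F$, and $\Lambda_{1}(F,k)=w_{u}$ for the $\preceq$-least $u$ such that $w_{u}$ is $k$-sufficient. Since \eqref{agree} holds on all of $\HYP$, the hypothesis of (S8$^{*}$) is satisfied for this $u$, with $n_{t}=F(f_{t})$. Therefore $[e](\vec g,k,j,\vec b)\conv w_{u}^{\#}(j)$, as required.
\end{proof}

Theorem \ref{main} is the case of the empty tuple in the following theorem.

\begin{thm}\label{final}
Let $\vec g$ be good; for instance, $\vec g$ may be empty, or almost any element of $C$. If $f:\N\to\N$ is computable in $\Lambda_{1}$, $\mu$, and $\vec g$, then $f$ is computable in $\mu$ and $\vec g$.
\end{thm}

\begin{proof}
The two instances are good by Proposition \ref{facts}.\eqref{f4} and Lemma \ref{preserve}. Suppose $f(n)=\{e\}(\vec g,n)$ for all $n$. By Lemmas \ref{simulate} and \ref{restricted}.\eqref{r1}, we have $f(n)=a$ if and only if $[e](\vec g,n)\conv a$. Hence the graph of $f$ is $\Pi_{1}^{1}(\vec g)$ by Lemma \ref{restricted}.\eqref{r2}. So is its complement, as $f(n)\neq a$ if and only if $(\exists a'\neq a)(f(n)=a')$. Thus $f$ is $\Delta_{1}^{1}(\vec g)$.
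\end{proof}

\begin{rem}
In \cite[\S3.4]{NS2}, weak fan functionals are presented as returning one infinite sequence whose neighbourhoods cover a set of measure one. Concatenating the lists $\Lambda_{1}(F,0),\Lambda_{1}(F,1),\dots$ yields a functional of that kind. It is computable in $\Lambda_{1}$, so Theorem \ref{final} holds for it as well.
\end{rem}

Finally, we recover the separation for which the theorem was proved in \cite{NS2}.

\begin{cor}
No special fan functional is computable in $\Lambda_{1}$ and $\mu$.
\end{cor}

\begin{proof}
For every special fan functional $\Theta$, there is a functional $G$ computable in $\mu$ such that $\Theta(G)$ is not hyperarithmetical (\cite{NS1}; see \cite[Theorem 2.13]{NS2}). If $\Theta$ were computable in $\Lambda_{1}$ and $\mu$, then $\Theta(G)$ would be too, contradicting Theorem \ref{main}.
\end{proof}

\section{Conclusion}

\subsection{Summary}

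The proofs here and in \cite{NS2} both rest on the work of Sacks and Tanaka. Beyond that, two observations account for the difference in length.

First of all, the outputs of $\Lambda_{1}$ need not be selected with care. In \cite{NS2}, each candidate must be sufficient for almost all functionals at its stage that are defined almost everywhere, and must leave the domain of almost all the others. Here the induction hypothesis applies to \emph{every} hyperarithmetical argument, so an unsuitable candidate is simply tested and rejected. No recursion is needed to produce the candidates, and no record is kept of which ones occur as parameters.

Secondly, goodness does not refer to stages of computations, and it propagates by itself (Lemma \ref{preserve}). It replaces the transfinite family of sets of measure one in \cite{NS2}. The appeals to pseudo-well-orderings, Gandy selection, the recursion theorem, and admissibility disappear with that family; such tools remain only inside the textbook proofs of Proposition \ref{facts}.

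\subsection{Future research}

We mention two questions that we have not pursued.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Lemma \ref{preserve} uses little about $\Pi_{1}^{1}$ beyond Proposition \ref{facts}.\eqref{f3}. For which normal functionals of type two, in place of $\mu$, does the argument go through? In view of \cite{Normann,NS3}, the Suslin functional is the first case to consider.
\item Is there a weak fan functional for which the conclusion of Theorem \ref{final} holds for all $\vec g$, rather than for almost all?
\end{enumerate}

\appendix

\section{The measure of $\Pi_{1}^{1}$-sets}\label{app}

For completeness, we recall the classical capacitability argument for Proposition \ref{facts}.\eqref{f3}. There is a tree $T$, uniformly recursive in $z$ and $\vec g$, such that $A=C\setminus P^{z}$ is the set of $y$ having a \emph{witness}, i.e.\ some $\alpha\in\N^{\N}$ with $(\overline{y}n,\overline{\alpha}n)\in T$ for all $n$. For $\beta\in\N^{\N}$, let $K_{n}(\beta)$ be the union of those $[\sigma]$ with $|\sigma|=n$ such that $(\sigma,\tau)\in T$ for some $\tau$ with $\tau(i)\leq\beta(i)$ for all $i<n$. These clopen sets decrease with $n$, and their intersection is included in $A$ by K\"onig's lemma. We claim that
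\begin{equation}\label{cap}
\m(A)\geq s\quad\text{if and only if}\quad(\forall q\in\mathbb{Q})\big[q<s\to(\exists\beta)(\forall n)\big(\m(K_{n}(\beta))\geq q\big)\big].
\end{equation}
The implication from right to left is immediate. Conversely, let $q<\m(A)$, and let $A_{n}$ be the set of $y$ with a witness $\alpha$ satisfying $\alpha(i)\leq\beta(i)$ for all $i<n$. By continuity of $\m$ along increasing unions, we can choose $\beta(0),\beta(1),\dots$ in turn so that $\m(A_{n})>q$ for every $n$. Since $A_{n}\subseteq K_{n}(\beta)$, the claim follows. For rational $s$, the right-hand side of \eqref{cap} is $\Sigma_{1}^{1}$ in $z$ and $\vec g$. Finally, $\m(P^{z})>r$ is the negation of $\m(A)\geq1-r$.

\end{document}
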